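\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\Rn}{\mathbb R^n}
\begin{document}

\begin{center}
\large\bf A Convergent Functional Expansion of the\\
Heat Kernel in Curved Space
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Abstract}
The heat kernel $M_{xy}=\langle x|e^{-Ht}|y\rangle$ in curved space is
usually computed by expanding about a free particle, as in the functional
formula of Martin and McKeon. Such expansions are formal: they are confined
to one coordinate patch, and the resulting series in $t$ generally diverges.
We construct an expansion with the same Gaussian contractions that converges
on every closed $D$-dimensional Riemannian manifold, for all $x,y$ and all
$t>0$. The error after $N$ terms is at most $Ce^{\gamma t}t^{-D/2}\theta^N$
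with $\theta<1$. Gauge fields and potentials are allowed, and the metric need
only be continuous. For a smooth metric the error is also
$O(t^{(N-D)/2})$ as $t\to0$, so the series is a convergent rearrangement of
the DeWitt expansion. As an illustration, the term linear in the curvature
scalar $R$ is recovered.

\section{Introduction}
Propagators, anomalies and one-loop effective actions can all be obtained
from the kernel $M_{xy}(t)$ of $e^{-Ht}$. For a scalar particle,
\[
H=\tfrac12\,g^{-1/2}p_\mu\,g^{1/2}g^{\mu\nu}p_\nu ,\qquad p=-i\partial .
\tag{1}
\]
Martin and McKeon [1], following Onofri [2], wrote $M_{xy}$ as a Gaussian
functional of classical positions and momenta. Their formula has no ordering
ambiguity, but it is a formal series in the deviation of the metric from a
flat one. In normal coordinates it produces the DeWitt series, which diverges
already on the round two-sphere [3].

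Other perturbative treatments share this limitation. The worldline path
integral is understood order by order [4,5], and on maximally symmetric spaces
it reduces to a linear sigma model [6]. Covariant perturbation theory [7] sums
the derivatives at a fixed order in the curvature. For analytic metrics the
DeWitt series has a Borel transform near the origin, but the general
description of its continuation is conjectural [8].

The known convergent representations give up the free particle. Time slicing
[9,10] expresses the kernel as a limit of integrals over geodesic polygons.
The parametrix series [11] starts from a kernel whose covariance varies from
point to point, and the versions known to us need at least a Dini modulus of
continuity [12]. For rougher metrics the kernel is known to exist [13]. We
know of no convergent expansion about a single flat Gaussian that applies to
an arbitrary closed manifold.

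Such an expansion is constructed here. We embed the manifold in $\Rn$ and
thicken it to a tube of fixed radius, with a metric for which the heat kernel
factorizes exactly. We write the heat equation in the tube as
$\rho\,\partial_tu=\frac12\partial\cdot a\,\partial u$, set both $\rho$ and
$a$ to zero outside, and expand about the free particle in $\Rn$.

Several ingredients are borrowed. The factorization is an instance of
separation of variables for submersions with totally geodesic fibres [14].
The same tube metric is used in [15] to study the limit of vanishing radius.
For static problems, it is known from the method of fictitious domains [16]
and from the theory of porous media [17] that an extension operator makes an
iteration converge geometrically in the presence of voids. The passage from
$L^2$ to pointwise bounds uses Meyers' perturbation argument [18]. The new
points are the expansion itself, a convergence estimate that is uniform along
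a complex Laplace contour, and a single error bound covering both large order
and short time.

\section{The Heat Kernel}
Let $\cM$ be a closed smooth manifold of dimension $D$ with a continuous
Riemannian metric $g$. In place of (1) we treat the self-adjoint operator $H$
with quadratic form
\[
\int_\cM\sqrt g\,d^Dx\,\Big[\tfrac12g^{\mu\nu}
\big((p_\mu-A_\mu)f\big)^\dagger(p_\nu-A_\nu)f+f^\dagger Vf\Big].
\tag{2}
\]
Here $f$ is a column vector, and $A_\mu,V$ are bounded Hermitian matrices.
Every Hermitian bundle is a direct summand of a trivial one, so (2) covers all
self-adjoint operators of Laplace type. The kernel $M_{xy}(t)$ is taken with
respect to the Riemannian volume. Constants $C,c>0$ may change from line to
line and never depend on $t,x,y,N$.

\paragraph{The tube.}
By Nash's theorem [19], every smooth metric on $\cM$ is induced by a smooth
embedding in $\Rn$, where $n>D$ depends only on $D$. If $g$ is smooth, we
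embed it isometrically. Otherwise we embed a smooth metric uniformly close to
$g$. Let $U_r$ be the set of points at distance less than $r$ from $\cM$, and
put $U=U_\varepsilon$ with $\varepsilon$ small.

Each $X\in U$ is uniquely $x+v$, with $x\in\cM$ and $v$ normal at $x$. If
$S_v$ is the shape operator, then $dX=(1-S_v)dx+\nabla^\perp v$. We give $U$
the Sasaki metric $g(dx,dx)+|\nabla^\perp v|^2$. In Cartesian coordinates its
volume density $\rho$, and the product $a$ of $\rho$ with the inverse metric,
are
\[
\rho=\frac{\sqrt{\det g}}{\det(1-S_v)},\qquad
a=\rho\,\big[(1-S_v)\,g^{-1}(1-S_v)\oplus1\big].
\tag{3}
\]
The two blocks act on tangent and normal vectors, and $g$ is written in a
Euclidean orthonormal basis of the tangent space. A small number
$\eta=\eta(n)<\frac12$ is fixed in Step 2 below. We choose the approximating
metric and $\varepsilon$ so that, on $U$,
\[
|\rho-1|\le\eta,\quad|a-1|\le\eta;\qquad
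|\rho-1|+|a-1|\le C|v|\ \text{ if $g$ is smooth}.
\tag{4}
\]

Pull $A$ and $V$ back to $U$, and let $H_U$ be the operator (2) for the Sasaki
metric, with form domain $H^1(U)$. Let $H_B$ be $p^2/2$ on the ball
$|v|<\varepsilon$ in $\mathbb R^{n-D}$, with Neumann conditions. For
$f\in L^2(\cM)$ and radial $\varphi\in L^2$,
\[
e^{-tH_U}(f\varphi)=(e^{-tH}f)\,(e^{-tH_B}\varphi).
\tag{5}
\]
To see this, choose a local orthonormal frame of the normal bundle. The
horizontal derivatives are $D_\mu=\partial_\mu-(\omega_\mu v)\cdot\partial_v$,
with $\omega_\mu$ antisymmetric. Rotations preserve $\varphi$ and the ball.
Hence $D_\mu(f\varphi)=\varphi\,\partial_\mu f$, and
$\int\varphi D_\mu\psi\,dv=\partial_\mu\int\varphi\psi\,dv$ for every test
function $\psi$. Inserting these identities in the form of $H_U$ shows that
$f\varphi$ is an eigenfunction whenever $f$ and $\varphi$ are, with the
eigenvalues added. Expansion in eigenfunctions gives (5).

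Let $\kappa(t)$ be the kernel of $e^{-tH_B}$ with both points at the centre.
This function depends only on $\varepsilon$ and $n-D$. The free Gaussian
centred at the origin has negative outward derivative on the boundary, so the
maximum principle gives
\[
\kappa(t)\ge(2\pi t)^{-(n-D)/2}.
\tag{6}
\]
The two sides agree up to exponentially small terms as $t\to0$.

\paragraph{The expansion.}
Extend $\rho$ and $a$ by zero outside $U$. With $\lambda$ the Laplace variable
conjugate to $t$, define the form
\[
Q=\lambda\rho+\tfrac12(p-A)\cdot a\,(p-A)+\rho V=\lambda+\tfrac12p^2-W
\]
on $H^1(\Rn)$. Thus
\[
W=\lambda m+\tfrac12\,p\cdot h\,p+p\cdot b+b\cdot p-\Omega,
\tag{7}
\]
where
\[
m=1-\rho,\qquad h=1-a,\qquad b=\tfrac12aA,\qquad
\Omega=\tfrac12A\cdot aA+\rho V .
\]
Unlike in [1], the volume density multiplies $\lambda$ and is not inverted.
This is what allows it to vanish.

With $G=(\lambda+p^2/2)^{-1}$, the terms of the expansion are
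\[
K_N(t)=\frac1{2\pi i}\int_\Gamma d\lambda\,e^{\lambda t}\,(GW)^NG .
\tag{8}
\]
The contour $\Gamma$ is oriented upwards and consists of the two rays
\[
\lambda=\ell^{-2}+s\big(-\delta\pm i\sqrt{1-\delta^2}\big),\quad s\ge0,
\qquad\ell=(2\gamma_0+1/t)^{-1/2}.
\]
The numbers $\gamma_0>0$ and $0<\delta\le\frac12$ are fixed below. By
analyticity, $K_N$ does not depend on them. On $\Gamma$ we have
$|\lambda|\ge\frac12(\ell^{-2}+s)\ge\gamma_0$ and
${\rm Re}\,\lambda\ge-\delta|\lambda|$. Since $\ell^2\le t$,
\[
\int_\Gamma|e^{\lambda t}|\,|\lambda|^{j-1}|d\lambda|
\le C_j\,e^{2\gamma_0t}\ell^{-2j}\qquad(j\ge0).
\tag{9}
\]

To write (8) in classical variables, smear $m,h,b,\Omega$ with a Gaussian of
width $\sigma$, and put $m(X)=\int d^nk\,\hat m(k)e^{ik\cdot X}$, and so on.
The transforms are then finite measures with all moments. If the explicit
$\lambda$ in $W$ is held fixed, (8) is a Dyson term with vertices at times
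$t\tau_i$. Each explicit factor $\lambda$ then becomes a derivative
$\partial_t$ of that term.

Let $P$ be the time average of the momentum along the line, and $\Theta$ the
step function. The momentum at time $t\tau$ is
\[
p(\tau)=P+\sum_jk_j\big(\Theta(\tau-\tau_j)-1+\tau_j\big).
\]
With $\Delta(\tau,\tau')=\tau_<(1-\tau_>)$ and $y(\tau)=y+\tau(x-y)$, one has
\begin{gather*}
\int_0^1p(\tau)^2d\tau=P^2+\sum_{i,j}\Delta(\tau_i,\tau_j)\,k_i\cdot k_j,\\
p(1)\cdot x-p(0)\cdot y=P\cdot(x-y)+\sum_ik_i\cdot y(\tau_i).
\end{gather*}
Therefore
\begin{multline*}
K_N(t;x,y)=\lim_{\sigma\to0}\Bigg\{t^N\!\!
\int_{1>\tau_1>\dots>\tau_N>0}\!\!\!\!d^N\tau
\int\frac{d^nP}{(2\pi)^n}\,e^{iP\cdot(x-y)-tP^2/2}\int\prod_id^nk_i\\
\times\exp\Big[i\sum_ik_i\cdot y(\tau_i)
-\frac t2\sum_{i,j}\Delta(\tau_i,\tau_j)\,k_i\cdot k_j\Big]\,
w_1\cdots w_N\Bigg\}_{\lambda\to\partial_t},
\tag{10}
\end{multline*}
where, with $p_i^\pm=p(\tau_i\pm0)$,
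\[
w_i=\lambda\hat m(k_i)+\tfrac12\,p_i^+\cdot\hat h(k_i)\,p_i^-
+(p_i^++p_i^-)\cdot\hat b(k_i)-\hat\Omega(k_i).
\]
The derivatives $\partial_t$ act on everything inside the braces. For
$\sigma>0$ the integrals converge absolutely, and the limit is justified in
Step 3.

Equation (10) is a Gaussian average over a position $q(\tau)$ with mean
$y(\tau)$ and a momentum with mean $i(x-y)/t$. The contractions, for each
Cartesian component, are
\[
\langle q(\tau)q(\tau')\rangle=t\Delta(\tau,\tau'),\qquad
\langle pp\rangle=\frac1t,\qquad
\langle q(\tau)p(\tau')\rangle=i\big(\Theta(\tau-\tau')-\tau\big).
\tag{11}
\]
These are the contractions in eq.~(20) of [1]. Only the vertices have changed,
and with the new vertices the series converges.

\medskip\noindent{\bf Theorem.} {\it There are $\theta<1$ and $\gamma>0$ such
that, for all $t>0$, all $x,y\in\cM$ and all $N\ge j$,
\[
\Big|M_{xy}(t)-\frac1{\kappa(t)}\sum_{l=0}^{N-1}K_l(t;x,y)\Big|
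\le C_j\,e^{\gamma t}\,t^{(j-D)/2}\,\theta^N .
\tag{12}
\]
Here $j=0$ if $g$ is only continuous, and $j$ is any nonnegative integer if
$g$ is smooth. The rate $\theta$ depends only on the set $U$. If $A=V=0$, one
may instead prescribe any $\gamma>0$; then $\theta$ also depends on $\gamma$.}

\paragraph{Step 1: convergence in operator norm.}
For an open set $O$ write
\[
F_O(u,u')=\int_O\big(\lambda\,u'^\dagger u
+\tfrac12\partial u'^\dagger\cdot\partial u\big),\qquad
\|u\|_{\lambda,O}^2=\int_O\big(|\lambda||u|^2+\tfrac12|\partial u|^2\big).
\]
For $\lambda\in\Gamma$, the form $F_O$ has norm at most $1$, and
$|F_O(u,u)|\ge\frac12\|u\|^2_{\lambda,O}$. We use the Lax--Milgram lemma: a
bounded form $T$ with $|T(u,u)|\ge c\|u\|^2$ is invertible, and its inverse
has norm at most $1/c$.

Let $E=\Rn\setminus\overline U$. For $u\in H^1(U)$, let $Ju\in H^1(\Rn)$ be
the unique extension with $F_E(Ju,\psi)=0$ for all $\psi\in H^1_0(E)$. The
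smooth domain $U$ has an extension operator $\mathcal E$ that is bounded on
both $L^2$ and $H^1$ [20, Ch.~VI]. Since $F_E(Ju,Ju)=F_E(Ju,\mathcal Eu)$, we
have $\|Ju\|_{\lambda,E}\le2\|\mathcal Eu\|_{\lambda,E}$. Hence
\[
\|Ju\|^2_{\lambda,\Rn}\le L\,\|u\|^2_{\lambda,U},
\tag{13}
\]
where $L\ge1$ depends only on $U$ and $\min(\gamma_0,1)$. Define
$\Phi(u,u')=F_{\Rn}(Ju,Ju')$ on $H^1(U)$. Its value is unchanged if $Ju'$ is
replaced by any other extension of $u'$.

We compare $\Phi$ with $Q^0$, the form $Q$ at $A=V=0$. Normalize
$\|u\|^2_{\lambda,U}=\xi_1+\xi_2=1$, where $\xi_1$ and $\xi_2$ are the two
terms in this norm, and put $\omega=\lambda/|\lambda|$. Evaluated at $(u,u)$,
\[
\Phi=\omega\phi_1+\phi_2,\qquad Q^0=\omega q_1+q_2 .
\]
By (4) and (13), the real numbers appearing here satisfy
\[
\phi_i\ge\xi_i,\qquad\phi_1+\phi_2\le L,\qquad
\tfrac12\xi_i\le q_i\le\tfrac32\xi_i .
\]
Thus $\beta_i=2\phi_i-q_i\ge\frac12\xi_i$, and
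\begin{align*}
|\Phi|^2-|\Phi-Q^0|^2
&={\rm Re}\big[\overline{Q^0}\,(2\Phi-Q^0)\big]\\
&=q_1\beta_1+q_2\beta_2+({\rm Re}\,\omega)(q_1\beta_2+q_2\beta_1)\\
&\ge\tfrac14(\xi_1^2+\xi_2^2)-3\delta L\ \ge\ \tfrac18-3\delta L .
\tag{14}
\end{align*}
Choose $\delta=1/(48L)$. Since $\frac12\le|\Phi|\le L$, it follows that
$|\Phi-Q^0|\le(1-\frac1{32L^2})|\Phi|$.

The terms containing $A$ and $V$ obey $|Q-Q^0|\le C|\lambda|^{-1/2}$ for
$|\lambda|\ge1$. We take $\gamma_0\ge1$ so large that they are at most
$|\Phi|/(64L^2)$, and also so large that $\ell|b|,\ell^2|\Omega|\le\eta$. If
$A=V=0$, any $\gamma_0>0$ will do. In both cases
\[
|\Phi-Q|\le\Big(1-\frac1{64L^2}\Big)|\Phi|.
\tag{15}
\]
Set $\theta=1-1/(128L^2)$. By (15), the form $T_z=\Phi-z(\Phi-Q)$ satisfies
$|T_z(u,u)|\ge c\|u\|^2_{\lambda,U}$ for $z$ in a disc slightly larger than
$|z|\le1/\theta$. Its inverse $\cG_z(\lambda)$ is analytic in that disc, and
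\[
\|\cG_z(\lambda)\|_{L^2(U)\to L^2(U)}\le C/|\lambda| .
\tag{16}
\]

Let $f\in L^2(U)$ and $u=\cG_zf$. The form $Q$ involves only values in $U$,
and $\Phi$ does not depend on how its second argument is extended. Therefore
$Ju$ solves $(\lambda+p^2/2-zW)Ju=f$ weakly in $\Rn$. For small $z$ this
equation is solved uniquely by its Neumann series. This identifies the Taylor
coefficients of $\cG_z$, and throughout the disc
\[
\cG_z=\sum_{N\ge0}z^N\,1_U(GW)^NG\,1_U .
\tag{17}
\]
Since $T_1=Q$, we have $\cG_1=(\lambda+H_U)^{-1}\rho^{-1}$. Note also that
$\cG_z(\lambda)^\dagger=\cG_{\bar z}(\bar\lambda)$.

\paragraph{Step 2: from operators to kernels.}
Consider $\lambda\tilde\rho+\cL$, where
$\cL=\frac12p\cdot\tilde ap+p\cdot\tilde b+\tilde b\cdot p+\tilde\Omega$ has
complex measurable coefficients independent of $\lambda$. Call this operator
{\it mild} on $O$ if
\[
|\tilde\rho-1|,\quad|\tilde a-1|,\quad\ell|\tilde b|,\quad
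\ell^2|\tilde\Omega|\ \le\ 2\eta\qquad\text{on }O .
\]
The adjoint is then also mild. For small $\eta$ and $\lambda\in\Gamma$, its
form differs from $F_O$ by at most $\frac14$ in norm. If
$(\lambda\tilde\rho+\cL)u=f$ and $0\le\chi\le1$ is a Lipschitz cutoff in $O$,
testing with $\chi^2u$ gives the Caccioppoli inequality
\[
\|\chi u\|_{\lambda,O}\le C\Big(\|\partial\chi\|_\infty
\|u\|_{L^2({\rm supp}\,\chi)}+|\lambda|^{-1/2}\|f\|_2\Big).
\tag{18}
\]

\medskip\noindent{\bf Lemma.} {\it Let $O$ contain the balls of radius
$c\ell$ about $x$ and $y$. Let $\cD(\lambda)$, $\lambda\in\Gamma$, be a
continuous family of operators on $L^2(O)$ with
$\|\cD(\lambda)\|\le B/|\lambda|$. Suppose that $u=\cD(\lambda)f$ lies in
$H^1_{\rm loc}(O)$ and solves a fixed mild equation
$(\lambda\tilde\rho+\cL)u=\nu f$, with $\nu=0$ or $1$. Suppose that
$\cD(\lambda)^\dagger f$ likewise solves the adjoint equation. Then
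$(2\pi i)^{-1}\int_\Gamma e^{\lambda t}\cD\,d\lambda$ has a continuous kernel
on the product of the balls of radius $c\ell/2$. It is bounded by
$CBe^{2\gamma_0t}\ell^{-n}$, and its H\"older seminorm of order $\frac12$ is
at most $\ell^{-1/2}$ times this.}

\medskip\noindent{\it Proof.}
Put $\cD_j=(2\pi i)^{-1}\int_\Gamma\lambda^je^{\lambda t}\cD\,d\lambda$ and
$B'=Be^{2\gamma_0t}$. By (9), $\|\cD_j\|\le C_jB'\ell^{-2j}$. For
$u_j=\cD_jf$ the integrals converge in $H^1_{\rm loc}$ by (18). Since
$\int_\Gamma\lambda^je^{\lambda t}d\lambda=0$,
\[
\cL u_j+\tilde\rho\,u_{j+1}=0 .
\tag{19}
\]
We claim that (19) on a ball of radius $c\ell$ implies, on the concentric ball
of half the radius,
\[
\|u_j\|_\infty+\ell^{1/2}[u_j]_{1/2}
\le C\ell^{-n/2}\sum_{i=0}^n\ell^{2i}\|u_{j+i}\|_2 .
\tag{20}
\]

Scale to $\ell=1$. The operator $1+p^2$ is an isomorphism
$W^{1,s}(\Rn)\to W^{-1,s}(\Rn)$ for $1<s<\infty$ [20, Ch.~V]. Extend
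$\tilde a$ by $1$. We fix $\eta$ so small that a Neumann series inverts
$1+p\cdot\tilde ap$ for each of the exponents $s=2n/i$, $i=1,\dots,n$. These
inverses agree on common domains, and $\eta$ depends only on $n$.

Testing (19) with $\chi^2u_j$ bounds $u_j$ locally in $W^{1,2}$ by the $L^2$
norms of $u_j$ and $u_{j+1}$. Suppose next that $u_j$ and $u_{j+1}$ are
locally in $W^{1,s}$, and let $\chi$ be a smooth cutoff. By (19),
$(1+p\cdot\tilde ap)(\chi u_j)$ is a sum of bounded multiples of
$u_j,\partial u_j,u_{j+1}$ and of divergences of bounded multiples of $u_j$.
By Sobolev's inequality it lies in $W^{-1,s'}$, where $1/s'=1/s-1/(2n)$. Hence
$\chi u_j\in W^{1,s'}$. After $n-1$ such steps on shrinking balls we reach
$W^{1,2n}\subset C^{1/2}$, which proves (20).

By (20), $\cD_j$ maps $L^2$ to $L^\infty$ near $x$ with norm at most
$C_jB'\ell^{-n/2-2j}$. By duality, $\cD_j^\dagger$ maps $L^1$ near $x$ to
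$L^2$ with the same norm. The functions $\cD_j^\dagger f$ satisfy the adjoint
of (19), so (20) applies again near $y$. This bounds the kernel of $\cD_0$ and
its H\"older seminorm in $y$. Exchanging $x$ and $y$ completes the proof.
$\square$

\paragraph{Step 3: pointwise convergence.}
By (4), the operator $\lambda+p^2/2-zW$ is mild on $U$ for
$|z|\le1/\theta\le2$. Apply the Lemma to $\cG_z$, using (16) and
$c=\min(\frac12,\varepsilon\sqrt{\gamma_0})$. Near $\cM\times\cM$, the inverse
Laplace transform of $\cG_z$ has a kernel that is bounded and equicontinuous,
uniformly in $z$. It is analytic in $z$ after smearing with test functions,
and hence also pointwise. Cauchy's estimate and (17) give
\[
|K_N(t;x,y)|\le Ce^{2\gamma_0t}\ell^{-n}\theta^N .
\tag{21}
\]

The sum $\sum_NK_N$ is the Lebesgue kernel of $e^{-tH_U}\rho^{-1}$, that is,
the kernel of $e^{-tH_U}$ with respect to the Sasaki volume. Pair (5) with
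$f'\varphi$ and let $\varphi$ tend to the delta function at $v=0$. By
continuity of the kernel,
\[
\sum_{N\ge0}K_N(t;x,y)=\kappa(t)\,M_{xy}(t).
\tag{22}
\]
Now $\ell^{-n}\le Ct^{-n/2}e^{\gamma_0t}$. Thus (6), (21) and (22) prove (12)
for $j=0$, with $\gamma=3\gamma_0$.

We can now justify the limit in (10). The smeared coefficients are uniformly
bounded and converge almost everywhere. The smeared $W$ therefore converges
strongly as a map $H^1\to H^{-1}$, and the operators (8) converge strongly by
dominated convergence. For $|z|\le\eta$, the smeared operator
$\lambda+p^2/2-zW$ is mild on all of $\Rn$, uniformly in $\sigma$. By the
Lemma and Cauchy's formula on $|z|=\eta$, the smeared kernels of $K_N$ are
uniformly bounded and equicontinuous. They therefore converge locally
uniformly.

\paragraph{Step 4: short times.}
Let $g$ be smooth. It remains to show that
\[
|K_N(t;x,y)|\le C_je^{2\gamma_0t}\ell^{j-n}\theta^N\qquad(N\ge j),
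\tag{23}
\]
since $\ell\le t^{1/2}$ and the argument after (22) then gives (12).

For $\ell\le r\le\varepsilon$, let $W_r$ be $W$ with $m,h,b,\Omega$ set to
zero outside $U_r$. By the last bound in (4), there is $c_0>0$ such that
$\lambda+p^2/2-zW_r$ is mild on $\Rn$ for $|z|\le c_0/r$. Its inverse
$\cG^r_z$ is analytic in this disc and has norm at most $C/|\lambda|$ on
$L^2$. Put $r_*=\min(\varepsilon,c_0/2)$. If $\ell>r_*$, then (23) follows
from (21). Otherwise let $r_i=2^i\ell$ for $0\le i\le I$, where
$r_*/2<r_I\le r_*$. As operators on $L^2(U)$,
\[
\cG_z=\cG_z^{r_0}+\sum_{i=1}^I\big(\cG_z^{r_i}-\cG_z^{r_{i-1}}\big)
+\big(\cG_z-\cG_z^{r_I}\big).
\tag{24}
\]

Let $u$ be one of the brackets applied to $f$, and let $r$ be the smaller
radius occurring in it, so that $r=r_I$ for the last bracket. Then $u$ solves
a homogeneous mild equation in $U_r$. By (18) and $|\lambda|\ge\ell^{-2}/2$,
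\[
\|u\|_{L^2(U_s)}\le C\,\frac\ell d\,\|u\|_{L^2(U_{s+d})}\qquad(s+d\le r).
\]
Taking $d=2C\ell$ and iterating gives
\[
\|u\|_{L^2(U_{r/2})}\le Ce^{-cr/\ell}\,\|f\|_2/|\lambda| .
\]
The same holds for the adjoint. The Lemma therefore applies on $U_{r/2}$, with
$\nu=0$ and $B=Ce^{-cr/\ell}$. It applies to the first term of (24) with
$\nu=1$ and $B=C$.

Use Cauchy's estimate on $|z|=c_0/r_i$ for the term with index $i$, and on
$|z|=1/\theta$ for the last term. The result is
\[
|K_N|\le Ce^{2\gamma_0t}\ell^{-n}\Big[\sum_{i=0}^I(r_i/c_0)^Ne^{-c2^i}
+\theta^Ne^{-cr_*/\ell}\Big].
\]
Since $r_i/c_0\le\frac12\le\theta$, we have
$(r_i/c_0)^N\le\theta^{N-j}(2^i\ell/c_0)^j$. The sum $\sum_i2^{ij}e^{-c2^i}$
is finite, and $e^{-cr_*/\ell}\le C_j\ell^j$. This proves (23) and completes
the proof of the Theorem.

\paragraph{The term linear in $R$.}
As an illustration, take $g$ smooth, $A=V=0$ and $x=y$. By (12) with $N=j=3$,
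only $K_0=(2\pi t)^{-n/2}$, $K_1$ and $K_2$ contribute through relative order
$t$. The wall of the tube has an exponentially small effect, as in Step 4, so
we may expand $m$ and $h$ about $x$, where both vanish. Put $T={\rm tr}\,h$
and $d^i=\partial_jh^{ij}$. The contractions (11), followed by
$\lambda\to\partial_t$, give up to $o(t)$
\begin{align*}
\frac{K_1}{K_0}&=\frac t{24}\Big[(4-n)\,\partial^2m+\partial^2T
+2\,\partial\cdot d\Big],\\
\frac{K_2}{K_0}&=\frac t{96}\Big[(6-n)(4-n)|\partial m|^2
+2(4-n)\,\partial m\cdot(\partial T-2d)+|\partial T|^2\\
&\qquad\quad-4\,d\cdot\partial T+2\,\partial_lh^{ij}\partial_lh^{ij}
+4\,\partial_lh^{ij}\partial_ih^{lj}\Big].
\tag{25}
\end{align*}

Use Cartesian coordinates $(u,w)$ centred at $x$, in which $\cM$ is the graph
$w^\alpha=\frac12S^\alpha(u,u)+O(u^3)$. Put $\mu^\alpha={\rm tr}\,S^\alpha$
and $|S|^2=\sum_\alpha{\rm tr}(S^\alpha)^2$. The Gauss equation reads
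$R=|\mu|^2-|S|^2$.

Regard $S_v$ as a matrix on $\Rn$. Through second order, its tangential block
is $[w^\alpha-\frac12S^\alpha(u,u)]S^\alpha$, plus terms bilinear in $u$ and
$w$ that do not enter (25). Its mixed entries are
$w^\alpha(S^\alpha S^\beta u)_i$. By (3), the tangential first derivatives of
$m$ and $h$ vanish at $x$, and
\begin{gather*}
\partial_\alpha m=d^\alpha=-\mu^\alpha,\qquad
\partial_\alpha h=2S^\alpha-\mu^\alpha1,\\
\partial^2m=-|S|^2,\qquad\partial^2T=2R-n|S|^2,\qquad\partial\cdot d=|S|^2 .
\end{gather*}
Substitution in (25) gives
\[
\frac{K_1}{K_0}=\frac t{12}\big(R-|S|^2\big)+o(t),\qquad
\frac{K_2}{K_0}=\frac t{12}|S|^2+o(t).
\]
The dependence on the embedding cancels in the sum. Dividing by $\kappa$, we
find
\[
M_{xx}=\frac1{(2\pi t)^{D/2}}\Big(1+\frac{Rt}{12}+o(t)\Big),
\tag{26}
\]
which agrees with eq.~(22) of [1].

\section{Discussion}
The Gaussian rules of [1], applied to the vertices (7), give the exact heat
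kernel on any closed manifold. One series serves two purposes. At fixed $t$ it
converges geometrically, and so it contains the global information that the
DeWitt series omits. At fixed order it is a short-time expansion, in which
$K_0,\dots,K_{2i}$ determine the DeWitt coefficients through relative order
$t^i$.

Outside the tube, $W$ cancels the free operator completely, so it is not a
small perturbation. The series converges because sources inside the tube
excite only the exterior fields $Ju$, whose energy is controlled by the
interior through (13).

The bound (12) can be integrated over proper time. For a scalar field with a
smooth metric and any mass $m_0>0$, choose $\gamma<m_0^2/2$ and $j=D+1$. Then
\[
\int_0^\infty\frac{dt}t\,\frac{e^{-m_0^2t/2}}{\kappa(t)}
\int_\cM\sqrt g\,d^Dx\,|K_N(t;x,x)|\le C\theta^N\qquad(N>D).
\]
The ultraviolet divergences of the one-loop effective action are thus confined
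to $K_0,\dots,K_D$, and the remaining terms form a geometrically convergent
series.

The individual terms depend on the embedding, and only their sum is intrinsic.
The value of $\theta$ obtained here is close to $1$ and has not been
optimized. For smooth metrics the parametrix series converges faster; what
(10) adds is a single set of flat Feynman rules, valid without any condition
on the modulus of continuity of the metric. Noncompact manifolds and real time
are not covered by the proof.

\end{document}
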